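\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cone}{cone}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Noncommutative crepant resolutions and spheres]{Noncommutative crepant resolutions of singularities whose link is a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

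\begin{abstract}
An explicit infinite family of isolated threefold singularities is constructed, each of which is factorial, has the five-sphere as its link, and nevertheless has a noncommutative crepant resolution. As an application, factorial rings of dimension three are shown to have cluster tilting modules with arbitrarily many summands.
\end{abstract}
\maketitle

This article concerns the question of which singularities have a module whose endomorphism ring is of finite global dimension. Obstructions were found in \cite{DITV}, and \cite{DIITWY} uses syzygies to pass from one such module to many others. Much less freedom is available in the crepant case, which is the one that matters in birational geometry \cite{VdB} and in cluster tilting theory \cite{Iyama}.

Let $R$ be a Gorenstein normal domain. A nonzero reflexive module $M$ gives a \emph{noncommutative crepant resolution} (NCCR) if $\End_R(M)$ is a maximal Cohen--Macaulay $R$-module and has finite global dimension. In dimension three, the standard NCCRs rely on the topology of the smooth locus. Skew group rings use its finite covers, while small resolutions, cones over del Pezzo surfaces \cite{VdB} and dimer models \cite{Broomhead} use its line bundles. For hypersurfaces line bundles are indispensable: Dao proved that an isolated threefold hypersurface singularity with torsion class group has no NCCR \cite[Theorem 3.1]{Dao}.

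This suggests a three-dimensional analogue of Mumford's theorem \cite{Mumford}, saying that an isolated singularity with an NCCR cannot have the topology of a smooth point. We show that no such statement holds.

\begin{theorem}\label{th:main}
Let $b\ge2$ and $c\ge3$ be coprime integers with $(b,c)\ne(2,3)$, and set
\[
R=\CC\Big[p^{\pm1},q,w,\frac{w^c+p^{c+1}}{q}\Big]\;\cap\;\CC\Big[p,q^{\pm1},w,\frac{w^b+q^{b+1}}{p}\Big].
\]
Give $p,q,w$ the weights $c(b+1)$, $b(c+1)$, $(b+1)(c+1)$. Then $R$ is a finitely generated, positively graded, normal domain of dimension three. Writing $\fm$ for its irrelevant ideal and $\widehat R$ for its completion at $\fm$, the following hold.
\begin{enumerate}
\item $\Spec R$ is smooth away from $\fm$, and its link at $\fm$ is diffeomorphic to $S^5$.
\item $\widehat R$ is factorial and Gorenstein.
\item $\widehat R$ has an NCCR given by a maximal Cohen--Macaulay module $M$ that is a direct sum of $(b-1)(c-1)+1$ pairwise non-isomorphic indecomposable modules, one of which is $\widehat R$.
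\end{enumerate}
In particular, $\widehat R$ is not regular.
\end{theorem}

A maximal Cohen--Macaulay module $M$ is \emph{cluster tilting} if, for each maximal Cohen--Macaulay module $Y$, the vanishing of either $\operatorname{Ext}^1(M,Y)$ or $\operatorname{Ext}^1(Y,M)$ is equivalent to $Y\in\operatorname{add}M$.

\begin{corollary}\label{co:ct}
For each odd integer $N\ge5$ there is a complete, factorial, Gorenstein, isolated threefold singularity having a basic cluster tilting module with $N$ indecomposable summands. Its nonfree summands all have rank at least two. These rings are pairwise non-isomorphic, and none is a hypersurface.
\end{corollary}

Isolated factorial singularities with NCCRs are known in other dimensions: the $E_8$ surface singularity is one, and cones over suitable Grassmannians are others \cite{SpV}. Their links are not spheres. We know of no published example in dimension three. In the language of \cite{BFZ}, the ring $R$ is the upper bound of a seed of rank two, with one frozen variable $w$ that is not inverted.

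The proof lifts a tilting bundle from the exceptional divisor of a weighted blow-up, as Van den Bergh does for del Pezzo cones \cite[\S7]{VdB}; see also \cite{Karmazyn}. Here the divisor is a \emph{singular} surface inside a smooth orbifold, which is what allows the class group to vanish. Derived categories of singular surfaces have been studied by Kawamata \cite{Kawamata} and by Karmazyn, Kuznetsov and Shinder \cite{KKS}, using noncommutative deformations. We instead write down the simple objects and recover the bundle from them by the correspondence of Koenig and Yang \cite{KY}. The bound on global dimension that makes the bundle lift is the one from higher Auslander--Reiten theory \cite{HIO}.

The theorem rules out one natural obstruction. It does not give a criterion for the existence of an NCCR, and that general problem is not solved here.

\section*{Proofs}

Throughout, $b$ and $c$ are as in Theorem~\ref{th:main}, and $n:=bc-b-c$. Then $n\ge2$, and each of $b$, $c$, $b+c$ is prime to $n$. Set $f:=w^c+p^{c+1}$ and $g:=w^b+q^{b+1}$, and write $A_1$ and $A_2$ for the two rings whose intersection is $R$. Both lie in $A:=\CC[p^{\pm1},q^{\pm1},w]$.

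Grade $\CC[x,y,z]$ by $\deg x=c$, $\deg y=b$, $\deg z=n$, and consider the Veronese subring
\[
V:=\bigoplus_{j\ge0}\CC[x,y,z]_{jbc}.
\]
Substitute $p=x^b$, $q=y^c$ and $w=xyz$. A monomial $\mu=p^iq^jw^m$ of $A$ then has degree $bc(i+j+m)$, and its exponents of $x$ and $y$ are
\[
\alpha(\mu):=bi+m\qquad\text{and}\qquad\beta(\mu):=cj+m.
\]
In this way $V$ is the span of the monomials of $A$ with $\alpha\ge0$ and $\beta\ge0$.

For nonzero $r\in A$, let $\nu(r)$ be the least value of $i+j+m$ among its monomials. The \emph{initial form} of $r$ is the sum of the terms attaining this value. Set $I_j:=\{r\in R\mid \nu(r)\ge j\}$, with $\nu(0)=\infty$.

\begin{lemma}\label{le:gr}
The initial forms of elements of $R$ span $V$. The ring $R$ is positively graded with $I_1=\fm$, and the algebra $\bigoplus_{j\ge0}I_j$ is finitely generated.
\end{lemma}

\begin{proof}
Set $s:=p^{c+1}/w^c$ and $t:=q^{b+1}/w^b$, so that $\nu(s)=\nu(t)=1$. One has
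\[
A_1=\bigoplus_{j\in\ZZ}q^jf^{\max(0,-j)}\,\CC[p^{\pm1},w].
\]
So $A_1$ has a basis consisting of the elements $\lambda_1(\mu):=\mu(1+s)^{\max(0,-j)}$, where $\mu=p^iq^jw^m$ satisfies $\beta(\mu)\ge0$. Likewise $A_2$ has a basis consisting of the $\lambda_2(\mu):=\mu(1+t)^{\max(0,-i)}$ with $\alpha(\mu)\ge0$. The initial form of $\lambda_1(\mu)$ and of $\lambda_2(\mu)$ is $\mu$, so initial forms of elements of $R$ lie in $V$.

Conversely, fix a monomial $\mu\in V$. Let $W$ be the span of those monomials $\mu s^kt^l$ that lie in $A$, where $k,l\ge0$ are not both zero. It is finite dimensional, since $s$ and $t$ lower the exponent of $w$. Observe that
\[
\alpha(s)=bc+b-c>c,\quad \beta(s)=-c,\quad \alpha(t)=-b,\quad \beta(t)=bc+c-b>b.
\]
Hence $\alpha(\mu s^kt^l)<0$ forces $kc<lb$, and $\beta(\mu s^kt^l)<0$ forces $lb<kc$. These cannot both hold, so each monomial in $W$ is the initial form of an element of $W\cap A_1$ or of $W\cap A_2$. Descending induction on $\nu$ gives $W=(W\cap A_1)+(W\cap A_2)$.

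We can therefore write $\lambda_1(\mu)-\lambda_2(\mu)=u_1-u_2$ with $u_i\in W\cap A_i$. Then $\lambda_1(\mu)-u_1=\lambda_2(\mu)-u_2$ belongs to $R$ and has initial form $\mu$.

The elements $f$ and $g$ are homogeneous for the weights in Theorem~\ref{th:main}, so $R$ is graded by weight. The rational weights induced on $x$ and $y$ are positive, and so is that on $z$, which exceeds $(b+1)(c+1)(1-1/b-1/c)$. Thus $V$, and hence $R$, is finite dimensional in each weight and consists of constants in weights $\le0$. Descending induction on $\nu$ within each weight shows that homogeneous lifts of generators of $V$ generate $R$. Placed in the appropriate degrees, they also generate $\bigoplus_{j\ge0}I_j$.
\end{proof}

Let $X$ be the stack-theoretic Proj of $\bigoplus_{j\ge0}I_j$. This is a Deligne--Mumford stack, proper over $\Spec R$. It contains the integral Cartier divisor
\[
D:=[(\Spec V\smallsetminus 0)/\mathbb G_m],
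\]
and $X\smallsetminus D=\Spec R\smallsetminus\{\fm\}$. Write $\cL:=\cO_X(-D)=\cO_X(1)$, and use the same letter for its restrictions.

Let $\PP:=[(\Spec\CC[x,y,z]\smallsetminus0)/\mathbb G_m]$ be the weighted projective plane. Its coordinate points $P_x$, $P_y$, $P_z$ have stabilizers of orders $c$, $b$, $n$, and all other stabilizers are trivial. The natural morphism $\pi\colon\PP\to D$ is the coarse moduli map near $P_x$ and $P_y$, and is an isomorphism elsewhere. Consequently $\pi_*$ is exact, $\pi^*$ is fully faithful on perfect complexes, and
\[
\pi^*\cL=\cO(bc)=\omega_\PP^{-1}.
\]

\begin{lemma}\label{le:smooth}
The stack $X$ is smooth, and $R$ is normal of dimension three.
\end{lemma}

\begin{proof}
Since $A_2[p^{-1}]=A$, one has $R[p^{-1}]=A_1$. The chart of $X$ defined by $p\in I_1$ is therefore the spectrum of $\{a\in A_1\mid\nu(a)\ge0\}$. The basis in the proof of Lemma~\ref{le:gr} shows that this ring is generated by
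\[
p,\qquad q_1:=q/p,\qquad w_1:=w/p,\qquad u:=f/(qp^{c-1}).
\]
As $p=q_1u-w_1^c$, it is the polynomial ring $\CC[q_1,w_1,u]$. The same holds for the chart defined by $q$. In particular $A_1$ and $A_2$ are regular, so $R$ is normal. It has dimension three because it has the same fraction field as $A$.

The only point of $D$ outside these two charts is $\pi(P_z)$. There the Cartier divisor $D$ is smooth, so $X$ is smooth along all of $D$. The singular locus of $X$ is closed and stable under the action of $\mathbb G_m$ given by the weights. If it were nonempty, its image in $\Spec R$ would contain $\fm$, so it would meet $D$.
\end{proof}

Set $\cD:=\mathrm D^{\mathrm b}(\operatorname{coh}\PP)$, and write $\Hom^i(Y,Y')$ for $\Hom(Y,Y'[i])$. Let $k_x(j)$, $k_y(j)$, $k_z(j)$ be the twists by $\cO(j)$ of the structure sheaves of the coordinate points. We use the following standard facts.
\begin{enumerate}
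\item[(a)] $\cO(j)$ has no cohomology for $-bc<j<0$, and has only $\mathrm H^0$ for $j\ge0$.
\item[(b)] Let $k(j)$ be one of the sheaves above, at a point with stabilizer of order $e$. Then $\Hom^*(\cO(i),k(j))$ is $\CC$, in degree $0$, if $i\equiv j \pmod e$, and is zero otherwise. Dually, $\Hom^*(k(j),\cO(i))$ is $\CC$, in degree $2$, if $i\equiv j-bc\pmod e$, and is zero otherwise.
\item[(c)] $\Hom^*(k(j),k(j'))$ lies in degrees $0,1,2$, with degree $0$ occurring only for $j\equiv j'\pmod e$. By the Koszul complex, $\Hom^*(k_z(0),k_z(0))=\CC$, as $b$, $c$ and $b+c$ are nonzero modulo $n$.
\end{enumerate}

Let $\cS_0$ be the set of $n+2$ objects
\[
\cO,\qquad B:=\cone(\cO\to k_z(0)),\qquad F:=\cone(\cO\xrightarrow{y}\cO(b)),\qquad H:=\cO(-c)[2],
\]
and $k_z(j)$ for $j\not\equiv0,b\pmod n$. Let $\cS$ consist of $\cS_0$ together with
\[
k_x(j)[-1]\ \text{ for } j\not\equiv0\pmod c,\qquad k_y(j)[1]\ \text{ for } j\not\equiv0\pmod b.
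\]

\begin{lemma}\label{le:smc}
The following statements hold.
\begin{enumerate}
\item For $S,S'\in\cS$, the space $\Hom^*(S,S')$ lies in degrees $1$ and $2$, apart from the scalars when $S=S'$.
\item The set $\cS$ generates $\cD$ as a thick subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First note that $y$ is the only monomial of degree $b$. Indeed, if $x^iz^m$ has degree $b$, then $i\equiv m\pmod b$. When $i=m$ the degree is $mb(c-1)\ne b$, and when $i\ne m$ one of the exponents is at least $b$, so the degree exceeds $b$.

The table records the degrees in which $\Hom^*(S,S')$ can be nonzero, for $S$ and $S'$ in $\cS_0$.
\[
\begin{array}{c|ccccc}
S\ \backslash\ S' & \cO & B & F & H & k_z(j')\\ \hline
\cO & 0 & - & - & - & -\\
B & 1 & 0 & 2 & - & 1,2\\
F & 1 & - & 0 & - & -\\
H & 2 & 1 & 2 & 0 & 2\\
k_z(j) & 2 & 1,2 & 1,2 & - & 0,1,2
\end{array}
\]
The first row follows from (a), (b) and the preceding paragraph. It implies, for $S'\ne\cO$, that
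\[
\Hom^*(B,S')=\Hom^*(k_z(0),S')\quad\text{and}\quad\Hom^*(F,S')=\Hom^*(\cO(b),S').
\]
By (b), $\Hom^*(k_z(0),\cO(i))=0$ for $i=0$ and $i=-c$, since $bc\equiv b+c\pmod n$. With (c), this gives the second row. The third row holds because $\cO(-b)$ and $\cO(-b-c)$ have no cohomology, and $b\not\equiv 0,j'\pmod n$.

The fourth row holds because $c\not\equiv0\pmod n$, and multiplication by $y$ is injective on $\mathrm H^0(\cO(c))$. The last row follows from (b), (c) and the triangles defining $B$ and $F$; its entry at $H$ is empty because $j\not\equiv b\pmod n$. These computations also show that degree $0$ contributes only scalars.

Near $P_x$, each of $\cO$, $B$, $H$ is a shift of $\cO$. So by (b) these objects are orthogonal, in both directions, to $k_x(j)$ for $j\not\equiv0$. Morphisms between $F$ and $k_x(j)[-1]$ come only from $\cO(b)$, and lie in degree $1$ in both directions. Similarly $\cO$, $B$ and $F$ are orthogonal to $k_y(j)$ for $j\not\equiv0$, and morphisms between $H$ and $k_y(j)[1]$ lie in degree $1$ in both directions. The remaining pairs either have disjoint supports or are covered by (c).

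(2) Let $\cT$ be the thick subcategory generated by $\cS$. It contains $\cO$, $\cO(b)$, $\cO(-c)$, and $k_z(j)$ for all $j\not\equiv b\pmod n$. Set
\[
L(j):=\cone(\cO(j-b)\xrightarrow{y}\cO(j)),\qquad L'(j):=\cone(\cO(j-c)\xrightarrow{x}\cO(j)).
\]
There are exact triangles
\begin{align*}
L(j-c)&\to L(j)\to k_z(j), & L(j-n)&\to L(j)\to k_x(j),\\
L'(j-b)&\to L'(j)\to k_z(j), & L'(j-n)&\to L'(j)\to k_y(j).
\end{align*}
Start from $L(b)$ and $L'(0)$, which lie in $\cT$. Using the left-hand triangles first, and then the right-hand ones, gives
\begin{align}
L(b+rc-r'n)&\in\cT &&\text{for } 0\le r<n,\ 0\le r'<c,\label{eq:L}\\
L'(-rb+r'n)&\in\cT &&\text{for } 0\le r<n,\ 0\le r'<b.\label{eq:Lp}
\end{align}

We apply these in three steps.
\begin{itemize}
\item Taking $(r,r')=(n-b+1,c-1)$ in \eqref{eq:L} gives $L(0)\in\cT$. Hence $\cO(-b)\in\cT$.
\item Taking $r'=b-l$ and $r=(r'-1)(c-1)$ in \eqref{eq:Lp} gives $L'(lc-b)\in\cT$ for $1\le l\le b-1$. Hence $\cT$ contains $\cO((b-1)c-b)=\cO(n)$.
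\item Taking $r'=c-2-l$ and $r=r'(b-1)-1$ in \eqref{eq:L} gives $L(n-lb)\in\cT$ for $0\le l\le c-3$. Hence $\cT$ contains $\cO(n-(c-2)b)=\cO(b-c)$.
\end{itemize}
In each step $0\le r<n$, because $n=(b-1)(c-1)-1$ and $c\ge3$.

The Koszul resolution of $k_z(b)$ involves only $\cO(b)$, $\cO$, $\cO(b-c)$ and $\cO(-c)$. So $\cT$ contains $k_z(j)$ for every $j$. The indices in \eqref{eq:L} cover all residues modulo $c$, and those in \eqref{eq:Lp} cover all residues modulo $b$. The left-hand triangles now show that $\cT$ contains every $L(j)$ and every $L'(j)$. As $b$ and $c$ are coprime, it contains every $\cO(j)$, so $\cT=\cD$.
\end{proof}

The category $\cD$ is equivalent to the derived category of a finite dimensional algebra of finite global dimension \cite[\S2]{AKO}. Lemma~\ref{le:smc} says in particular that $\cS$ is a simple-minded collection in it. By \cite[\S\S5--6]{KY}, there is then a bounded $t$-structure $(\cD^{\le0},\cD^{\ge0})$ whose heart is a length category with $\cS$ as its set of simple objects. Moreover, there are objects $T_S\in\cD$, for $S\in\cS$, with
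\begin{equation}\label{eq:dual}
\Hom^i(T_S,S')=\begin{cases}\CC&\text{if $S=S'$ and $i=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For $Y\in\cD$, let $\ell(Y):=\sum_{S\in\cS}\dim\Hom^*(Y,S)$, which vanishes only when $Y=0$. For a perfect complex $Y$ on $D$, write $\ell(Y)$ for $\ell(\pi^*Y)$.

\begin{lemma}\label{le:bundle}
There is a vector bundle $E=\bigoplus_{S\in\cS_0}E_S$ on $D$, with $\pi^*E_S\cong T_S$ and $E_{\cO}=\cO_D$, for which the following statements hold.
\begin{enumerate}
\item $\mathrm H^i(D,\cEnd(E)\otimes\cL^j)=0$ when $i>0$ and $j\ge0$, and also when $i<2$ and $j<0$.
\item For each nonzero perfect complex $Y$ on $D$ there exist $m\in\ZZ$, $S\in\cS_0$ and $\psi\colon E_S[-m]\to Y$ such that $\ell(\cone\psi)<\ell(Y)$ and
\[
\Hom^i(E,Y\otimes\cL^j)=0\quad\text{for all $i>m$ and $j\ge0$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $S,S'\in\cS$ and $i<0$, Serre duality and Lemma~\ref{le:smc}(1) give
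\[
\Hom^i(S(bc),S')\cong\Hom^{2-i}(S',S)^*=0.
\]
Thus $S(bc)\in\cD^{\le0}$, and so $\cD^{\le0}$ is stable under twisting by $\cO(bc)$. By \eqref{eq:dual}, each $T_S$ lies in $\cD^{\le0}$, and $\Hom^{>0}(T_S,\cD^{\le0})=0$. Therefore
\begin{equation}\label{eq:pos}
\Hom^i(T_S,Y(jbc))=0\quad\text{for } Y\in\cD^{\le m},\ i>m,\ j\ge0.
\end{equation}

An object $Y\in\cD$ satisfies $\Hom^*(Y,S')=0$ for all $S'\in\cS\smallsetminus\cS_0$ exactly when the stabilizers of $P_x$ and $P_y$ act trivially on its derived fibres. Using minimal equivariant free resolutions at these points, one sees that this holds exactly when $Y$ is the pullback of a perfect complex on $D$. Hence for $S\in\cS_0$ one has $T_S\cong\pi^*E_S$ with $E_S$ perfect.

For (2), choose $m$ minimal with $\pi^*Y\in\cD^{\le m}$. The top cohomology of $\pi^*Y$ has a simple quotient $S$, which belongs to $\cS_0$ by the previous paragraph. The fibre of the resulting map $\pi^*Y\to S[-m]$ lies in $\cD^{\le m}$. So the nonzero map $T_S[-m]\to S[-m]$ lifts to $\pi^*Y$, and this defines $\psi$.

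By \eqref{eq:dual}, the map $\Hom^*(\pi^*\psi,S')$ is surjective for every $S'\in\cS$, so $\ell(\cone\psi)=\ell(Y)-1$. The required vanishing is \eqref{eq:pos}. The proof of Lemma~\ref{le:smc}(1) shows that $\ell(\cO_D)=1$, so taking $Y=\cO_D$ gives $E_{\cO}\cong\cO_D$.

By \eqref{eq:pos}, $\Hom^i(E,E\otimes\cL^j)=0$ for $i>0$ and $j\ge0$. Taking $j$ large shows that the complex $\mathrm R\mathcal Hom(E,E)$ has no cohomology sheaves in positive degrees. If a minimal free model of $E$ at some point occupies the degrees from $a$ to $a'$, then by Nakayama's lemma this complex has nonzero cohomology in degree $a'-a$. Hence $a=a'$, and this degree is $0$ because $\cO_D$ is a summand of $E$. So $E$ is a vector bundle, and the first half of (1) holds. The second half follows by Serre duality on $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The assertions about $R$ that precede the list, and smoothness away from $\fm$, follow from Lemmas~\ref{le:gr} and~\ref{le:smooth}. In particular $\widehat R$ is a normal domain.

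Set $\widehat X:=X\times_{\Spec R}\Spec\widehat R$. This is a regular stack, proper over $\widehat R$, whose closed fibre is supported on $D$. Grothendieck's existence theorem and the theorem on formal functions hold for it \cite[\S11]{Olsson}. The infinitesimal neighbourhoods of $D$ are filtered by the sheaves $\cL^j|_D$ with $j\ge0$. Hence formal functions yields the following, for any perfect complex $Y$ on $\widehat X$ and any integer $m$:
\begin{equation}\label{eq:formal}
\begin{gathered}
\text{if }\ \mathrm H^i(D,Y|_D\otimes\cL^j)=0\ \text{ for all $i>m$ and $j\ge0$,}\\
\text{then }\ \mathrm H^i(\widehat X,Y\otimes\cL^j)=0\ \text{ for all $i>m$ and $j\ge0$.}
\end{gathered}
\end{equation}

The obstructions to lifting $E_S$ through these neighbourhoods lie in the spaces $\mathrm H^2(D,\cEnd(E_S)\otimes\cL^j)$ with $j\ge1$, which vanish by Lemma~\ref{le:bundle}(1). So $E$ extends to a vector bundle $\widehat E=\bigoplus_{S\in\cS_0}\widehat E_S$ on $\widehat X$, with $\widehat E_{\cO}=\cO_{\widehat X}$. Set
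\[
\Lambda:=\End(\widehat E)\qquad\text{and}\qquad M:=\mathrm H^0(\widehat X,\widehat E).
\]
By \eqref{eq:formal}, $\RHom(\widehat E,\widehat E)=\Lambda$. The rest of the proof is contained in four claims.

\begin{Claim}
The $\widehat R$-module $\Lambda$ is maximal Cohen--Macaulay, and $\Lambda\cong\End_{\widehat R}(M)$.
\end{Claim}

The ideals $\Lambda_j:=\mathrm H^0(\widehat X,\cEnd(\widehat E)\otimes\cL^j)$ form a complete and separated filtration of $\Lambda$, with $I_k\Lambda_j\subseteq\Lambda_{j+k}$. By \eqref{eq:formal}, the associated graded ring is
\[
\bigoplus_{j\ge0}\mathrm H^0(D,\cEnd(E)\otimes\cL^j).
\]
Lemma~\ref{le:bundle}(1) says that the sheaves $\cEnd(E)\otimes\cL^j$ have no $\mathrm H^0$ for $j<0$, and no $\mathrm H^1$ for any $j$. So this graded ring is a maximal Cohen--Macaulay $V$-module. Lifts to $R$ of a homogeneous system of parameters of $V$ then form a regular sequence on $\Lambda$, which therefore has depth three.

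The module $M$ is a summand of $\Lambda$, and has $\widehat R$ as a summand. The natural map $\Lambda\to\End_{\widehat R}(M)$ is bijective on the punctured spectrum, and both sides have depth at least two. Hence it is an isomorphism.

\begin{Claim}
The ring $\Lambda$ has finite global dimension, and is basic with $n+2$ simple modules.
\end{Claim}

We first show, by induction on $\ell(Y|_D)$, that every perfect complex $Y$ on $\widehat X$ lies in the thick subcategory generated by $\widehat E$. If $Y|_D=0$ then $Y=0$, since every nonempty closed subset of $\widehat X$ meets $D$.

Otherwise, take $\psi\colon E_S[-m]\to Y|_D$ as in Lemma~\ref{le:bundle}(2). By \eqref{eq:formal} one has $\Hom^{m+1}(\widehat E_S,Y\otimes\cL)=0$, so $\psi$ lifts to a map $\widehat E_S[-m]\to Y$. The induction hypothesis applies to its cone. It follows that $\RHom(\widehat E,-)$ takes perfect complexes to perfect $\Lambda$-modules.

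The ideal $\Lambda_1$ lies in the radical of $\Lambda$, and $\Lambda/\Lambda_1\cong\End(E)$. By \eqref{eq:dual}, the $E_S$ are indecomposable and pairwise non-isomorphic. So $\Lambda$ is basic, with one simple module for each $S\in\cS_0$.

Let $\iota\colon D\to\widehat X$ be the inclusion. Again by \eqref{eq:dual}, the simple module indexed by $S$ is
\[
\RHom_{\PP}(\pi^*E,S)\cong\RHom_{\widehat X}(\widehat E,\iota_*\pi_*S).
\]
The complex $\iota_*\pi_*S$ is perfect, because $\widehat X$ is regular. Thus every simple $\Lambda$-module has finite projective dimension. Since $\Lambda$ is module-finite over a complete local ring, its global dimension is finite.

\begin{Claim}
The ring $\widehat R$ is factorial and Gorenstein.
\end{Claim}

As $\widehat X$ is regular and $D$ is integral, the class group of $\widehat R$ is $\Pic(\widehat X)/\langle\cL\rangle$. If a line bundle on $\widehat X$ is trivial on $D$, then by \eqref{eq:formal} a trivializing section lifts to $\widehat X$, and the lift vanishes nowhere. Hence $\Pic(\widehat X)$ embeds in $\Pic(D)$, which in turn embeds in $\Pic(\PP)=\ZZ$.

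If $\cO(j)$ is pulled back from $D$, then the stabilizers of $P_x$ and $P_y$ act trivially on its fibres, so $bc$ divides $j$. Thus $\cL$ generates $\Pic(\widehat X)$, and $\widehat R$ is factorial. It is Cohen--Macaulay, being a summand of $\Lambda$. Its canonical module is reflexive of rank one, hence free, so $\widehat R$ is Gorenstein.

Since $n+2=(b-1)(c-1)+1$, parts (2) and (3) are now proved. The module $M$ is maximal Cohen--Macaulay and not free, so $\widehat R$ is not regular. It remains to identify the link.

\begin{Claim}
The link of $\Spec R$ at $\fm$ is diffeomorphic to $S^5$.
\end{Claim}

The link is homotopy equivalent to the complex manifold $\Spec R\smallsetminus\{\fm\}$. The locus $p=q=0$ has dimension at most one, because $\dim V/(p,q)=1$. Removing it changes neither $\pi_1$ nor $\mathrm H_2$, so it suffices to compute these groups for $U:=\Spec A_1\cup\Spec A_2$.

The manifold $U$ is the disjoint union of $U_0:=\Spec A=(\CC^*)^2\times\CC$ and two smooth divisors, $\Delta_1=\{q=0\}$ and $\Delta_2=\{p=0\}$. The divisor $\Delta_1$ is the product of $\CC$ with the curve $\{f=0,\ p\ne0\}$. This curve is a copy of $\CC^*$, parametrized by $p=\tau^c$ and $w=\varepsilon\tau^{c+1}$, where $\varepsilon^c=-1$. The divisor $\Delta_2$ has the same description, with $q=\tau^b$.

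The meridians of $\Delta_1$ and $\Delta_2$ form a basis of $\pi_1(U_0)=\ZZ^2$, so $U$ is simply connected. In the Gysin sequence
\[
\bigoplus_{i}\mathrm H_1(\Delta_i)\to\mathrm H_2(U_0)\to\mathrm H_2(U)\to\bigoplus_i\mathrm H_0(\Delta_i)\to\mathrm H_1(U_0),
\]
the last map is therefore bijective. The first map sends a loop to the torus surrounding it. By the parametrizations, it sends the two generators to $\pm c$ and $\pm b$ in $\mathrm H_2(U_0)=\ZZ$. As $b$ and $c$ are coprime, $\mathrm H_2(U)=0$.

Thus the link is a closed, simply connected $5$-manifold with $\mathrm H_2=0$. Any such manifold is diffeomorphic to $S^5$, by \cite{Smale}.
\end{proof}

For a complete Gorenstein isolated singularity of dimension three, a maximal Cohen--Macaulay generator is cluster tilting exactly when it gives an NCCR \cite[Theorem 5.2.1]{Iyama}. Moreover, any two NCCRs of such a ring are derived equivalent \cite{IW}.

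\begin{proof}[Proof of Corollary \ref{co:ct}]
Apply Theorem~\ref{th:main} with $b=2$ and $c=N$. The resulting module $M$ is cluster tilting, and has $N$ indecomposable summands. Reflexive modules of rank one over a factorial ring are free, so the nonfree summands have rank at least two.

Derived equivalent NCCRs have the same number of simple modules, so $N$ depends only on the isomorphism class of $\widehat R$. Finally, $\widehat R$ is factorial, singular, and has an NCCR, so it is not a hypersurface by \cite[Theorem 3.1]{Dao}.
\end{proof}

\end{document}
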